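\documentclass[proceedings]{JHEP}

\title{Leptogenesis below the Pair Threshold in Supersymmetric Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Supersymmetric hybrid inflation is studied in the regime where every right handed neutrino is heavier than half the inflaton mass. If the lightest one is still lighter than the inflaton, it is produced together with a virtual partner. The lepton asymmetry of this decay is derived at leading order, keeping the masses of the two heavier neutrinos finite. It differs from the asymmetry of the real neutrino, and the usual self-energy pole cancels. In a left-right model, the gravitino and baryogenesis constraints are then met with Majorana couplings $(0.39,1,1)$, whereas the conventional scenario needs one of order $10^{-3}$. A one-loop decay into gauge multiplets shows that the inflationary coupling of this model cannot exceed about $10^{-3}$, whatever the neutrino sector. In a $B-L$ model, couplings $(0.26,1,1)$ give the observed baryon asymmetry at a reheat temperature of $5\times10^{6}$ GeV, twenty times below the conventional bound for the same inflationary parameters. Both examples have $n_s\approx0.97$ and reproduce the three-flavor oscillation data.}

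\begin{document}

\par
Supersymmetric hybrid inflation \cite{hybrid} followed by nonthermal leptogenesis \cite{lepto} ties the baryon asymmetry of the universe (BAU) to the breaking of $B-L$. Lazarides \cite{laz}, building on Ref.\cite{earlier}, described two extensions of the minimal supersymmetric standard model (MSSM) in which this history respects the gravitino bound \cite{gravitino} on the reheat temperature, $T_r\leq10^9$ GeV. There, as in later analyses \cite{ss,jp,ps}, the inflaton decays into a pair of real heavy particles. This has the following costs:
\begin{itemize}
\item[{\bf i)}] Two unrelated couplings must be small. In the left-right model of Ref.\cite{laz}, the inflationary coupling obeys $\kappa\leq4.2\times10^{-4}$, and at this value a Majorana coupling equals $1.9\times10^{-3}$.
\item[{\bf ii)}] The same neutrino mass controls the inflaton width and the CP asymmetry. For hierarchical right handed neutrinos and TeV soft terms, \c{S}eno\u{g}uz and Shafi \cite{ss} therefore find $T_r\geq3\times10^7$ GeV. Lower values have required suppressed soft terms with very small $\kappa$ \cite{jp}, quasi-degenerate masses \cite{pilaftsis}, or cancellations in the seesaw formula \cite{rst}.
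\end{itemize}

\par
We show that both costs can be avoided. The only change in the mechanism is the ordering
\begin{equation}
m/2<M_1<m<M_2,\,M_3~,
\label{window}
\end{equation}
where $m$ is the inflaton mass and $M_i$ are the right handed neutrino masses. We treat two gauge groups, each with three right handed neutrinos $\nu^c_i$:
\begin{itemize}
\item[($a$)] $G_{B-L}$, the standard model group times $U(1)_{B-L}$.
\item[($b$)] $G_{LR}=SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$.
\end{itemize}

\par
The idea of slowing reheating by keeping the heavy neutrinos off shell is not new. Allahverdi and Mazumdar \cite{am} and, recently, Cl\'ery, Ibarra and Yonar \cite{ciy} computed the asymmetry of four-body decays for $M_i\gg m$. Dent, Lazarides and Ruiz de Austri \cite{dlr} used virtual heavy states in hybrid inflation. Drees and Xu \cite{dx} produced a single real neutrino through a virtual higgs. The expansion in $m/M_i$ of Refs.\cite{am,ciy} fails in the range (\ref{window}), while Ref.\cite{jp} takes the decay to be gravitational there and attributes the BAU to cosmic strings. We know of no previous calculation of the complete asymmetry in this range.

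\par
The relevant superpotential is
\begin{equation}
W=\kappa S(\phi\bar\phi-M^2)+\frac{\gamma_i}{m_P}\bar\phi^2\nu^c_i\nu^c_i+y_{i\alpha}\nu^c_iL_\alpha H^{(1)},
\label{W}
\end{equation}
with $\kappa,M,\gamma_i>0$ and $m_P=M_P/\sqrt{8\pi}\approx2.44\times10^{18}$ GeV. For $G_{LR}$, the fields $\phi,\bar\phi$ are the neutral components of $SU(2)_R$ doublets $l^c,\bar l^c$. We keep the R-symmetry, the Peccei-Quinn symmetry and the lepton parity of Ref.\cite{laz}. They account for the $\mu$ term and for baryon number conservation, and they forbid a direct coupling of $S$ to the electroweak higgses. In the vacuum, $S$ and $\theta=(\delta\phi+\delta\bar\phi)/\sqrt2$ have mass $m=\sqrt2\kappa M$, and $M_i=2\gamma_iM^2/m_P$. We write
\begin{equation}
r=\frac{M_1}{m},\quad h_{ij}=\sum_\alpha y^*_{i\alpha}y_{j\alpha},\quad \Gamma_0=\frac{m^3}{64\pi^3M^2}~.
\end{equation}

\par
With a single higgs bidoublet, $G_{LR}$ would equate $y$ to the charged lepton Yukawa matrix. To make $y$ free without making it depend on $\theta$, we use a missing partner arrangement of the familiar type \cite{partner}. Take two bidoublets $H,H'$ with equal charges. Add two $SU(2)_L$ doublets $l,\bar l$ with $B-L=\mp1$, Peccei-Quinn charge $-1$, even lepton parity and the $R$ charge of $W$. The symmetries allow
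\begin{equation}
(a_1H+a_2H')\,l^c\,l+(a_3H+a_4H')\,\bar l^c\,\bar l~.
\label{partner}
\end{equation}
Two doublet pairs acquire masses proportional to $M$. For generic $a_n$, the light doublets $H^{(1)}$ and $H^{(2)}$ are different combinations of $H$ and $H'$, with coefficients independent of $M$. Their Yukawa matrices are thus unrelated. Our $G_{LR}$ example includes these fields.

\par
Inflation is driven by the one-loop potential and the soft term linear in $S$ \cite{ss,ps,soft}. We take a minimal K\"ahler potential, a real soft parameter $A$, and real $S$ on the side where the two slopes oppose each other. With $x=|S|/M$,
\begin{equation}
\frac{dV}{dx}=\frac{{\cal N}\kappa^4M^4}{8\pi^2}\,\Delta(x),\quad \Delta(x)=x\Lambda(x^2)-\xi~,
\end{equation}
$$
\Lambda(z)=(z+1)\ln(1+z^{-1})+(z-1)\ln(1-z^{-1})~.
$$
Here ${\cal N}=1$ for $G_{B-L}$, ${\cal N}=2$ for $G_{LR}$, and $\xi=16\pi^2|2-A|m_{3/2}/({\cal N}\kappa^3M)$. The quartic supergravity term is negligible in our examples. Let the pivot scale leave the horizon at $x_*$, $N_*$ e-foldings before the end of inflation, and put $K=\int_1^{x_*}dx/\Delta$. The slow-roll formulae for $N_*$, the scalar amplitude $A_s$ and the spectral index become
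\begin{equation}
q\equiv\frac{\kappa m_P}{M}=4\pi\sqrt{\frac{K}{{\cal N}N_*}}~,\quad
n_s=1+\frac{2K\Delta'(x_*)}{N_*}~,
\label{slowa}
\end{equation}
\begin{equation}
\frac{M^2}{m_P^2}={\cal N}q\,\Delta(x_*)\sqrt{\frac{3A_s}{32\pi^2}}~.
\label{slowb}
\end{equation}
Note that $\gamma_i=(q/\sqrt2)M_i/m$. Since $q$ will be close to unity, Majorana couplings of order one place the $M_i$ near the range (\ref{window}).

\par
We now turn to the decay of the inflaton. As in Ref.\cite{laz}, we treat reheating perturbatively and use
\begin{equation}
T_r=\frac17(\Gamma M_P)^{1/2},\quad
\frac{n_B}{s}=-\frac{28}{79}\,\frac{T_r}{m}\,\frac{\Gamma_L}{\Gamma}~.
\label{cosmo}
\end{equation}
Here $\Gamma$ is the total width and $\Gamma_L/\Gamma$ is the mean lepton number released per decay. (Outside the ratio $n_B/s$, the letter $s$ will denote a squared invariant mass.) The gravitino bound reads $\Gamma\leq4.0$ GeV.

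\par
The states $S$ and $\theta^*$ belong to one massive supermultiplet, and $S^*$ and $\theta$ to its conjugate. Members of a multiplet have the same width and release the same lepton number, so it suffices to study $S$ and $S^*$. The term $|\partial W/\partial\theta|^2$ gives the vertex $S\to\tilde\nu^c_i\tilde\nu^c_i$ with amplitude $-2\kappa M_i$. For $r<1/2$, the width is $\beta M_1^2m/(16\pi M^2)$ with $\beta=(1-4r^2)^{1/2}$. (Refs.\cite{laz,ss} use twice this value, which does not matter for our comparisons.) If the sneutrinos decay promptly, the gravitino bound then requires
\begin{equation}
\beta\gamma_1^2\kappa\leq1.7\times10^{-9}\left(\frac{5\times10^{15}~{\rm GeV}}{M}\right)^3 .
\label{old}
\end{equation}
This is the origin of the small couplings in i).

\par
A real or virtual sneutrino turns into one of two $SU(2)_L$ singlet pairs. The pair ${\cal B}_\alpha$ consists of a slepton and a higgs and has $L=1$. The pair ${\cal F}_\alpha$ consists of an antilepton and an antihiggsino and has $L=-1$. We strip off the $SU(2)_L$ tensor $\epsilon_{ab}$ and the spinor phase. The amplitudes for $\tilde\nu^c_i$ to give a pair of squared mass $s$ are then
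\begin{equation}
d_{\cal B}=-M_iy^*_{i\alpha}~,\quad d_{\cal F}=-\sqrt s\,y_{i\alpha}~.
\label{d}
\end{equation}
The sum over the isospin and phase space of a pair is $1/4\pi$ times an angular average.

\par
Let $D_i(s)=1/(M_i^2-s)$. In the range (\ref{window}), $S$ decays into a real $\tilde\nu^c_1$ and a pair, with amplitudes
\begin{equation}
a_{\cal B}=2\kappa M_1^2y^*_{1\alpha}D_1(s),\quad
a_{\cal F}=2\kappa M_1\sqrt s\,y_{1\alpha}D_1(s).
\label{a}
\end{equation}
Here $0\leq s\leq(m-M_1)^2<M_1^2$. We assume that $2M_1-m$ and $m-M_1$ are large compared to the sneutrino width $h_{11}M_1/4\pi$. Squared amplitudes will be quoted in units of $4\kappa^2M_1^2D_1(s)^2$. In these units $\sum|a|^2=h_{11}(M_1^2+s)$, and a rate is obtained by integrating with the measure
\begin{equation}
d\omega=\Gamma_0\,r^2\,\lambda^{1/2}(m^2,M_1^2,s)\,D_1(s)^2\,\frac{ds}{m^2}~,
\end{equation}
where $\lambda$ is the K\"all\'en function. The three-body width is therefore
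\begin{equation}
\Gamma_3=\Gamma_0\,h_{11}r^2(r^2J_0+J_1)~,
\label{G3}
\end{equation}
$$
J_n=\int_0^{(1-r)^2}\frac{u^n\lambda^{1/2}(1,r^2,u)}{(r^2-u)^2}\,du~.
$$
Since $\lambda(1,r^2,u)=(1+r^2-u)^2-4r^2$, these integrals are elementary, as in higgs decay to $WW^*$ \cite{km}. With $b=(4r^2-1)^{1/2}$ and $\varphi=\arccos[(3r^2-1)/2r^3]$,
$$
J_0=\frac{\varphi}{b}-\frac{1-r^2}{r^2}-\ln r~,
$$
\begin{equation}
J_1=(5r^2-1)\frac{\varphi}{b}-(1-r^2)(2-\ln r)~.
\label{J}
\end{equation}
The width is now suppressed by $h_{11}$ and by phase space, with no need for a small $\gamma_1$.

\par
We next compute the lepton asymmetry. The decays of $S^*$ follow from those of $S$ by $y\to y^*$ and $L\to-L$. Only terms odd under $y\to y^*$ survive the average over the two. At the lowest order, they are proportional to
\begin{equation}
k_j=\frac{M_1M_j}{4\pi}\,{\rm Im}(h_{1j}^2)~,\quad j=2,3~.
\end{equation}
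Each such term needs an absorptive part. As $\tilde\nu^c_{2,3}$ cannot be on shell, the available intermediate states at this order are $\tilde\nu^c_1$ plus one pair, or two pairs. There are three contributions, each summed over $j$.

\par
The first is the rescattering of the pair that comes from the virtual sneutrino. Transitions ${\cal B}\to{\cal B}$ and ${\cal F}\to{\cal F}$ give real combinations of couplings after the flavor sum. So does the scattering of $\tilde\nu^c_1$ off one member of the pair. The s-wave amplitude for ${\cal B}_\beta\to{\cal F}_\alpha$ is $T=\sqrt s\,M_jy_{j\alpha}y_{j\beta}G_j(s)$, where
\begin{equation}
G_j=D_j+\frac12\ell_j~,\quad \ell_j(s)=\frac1s\ln\left(1+\frac{s}{M_j^2}\right).
\end{equation}
The term $D_j$ is s-channel sneutrino exchange. The term $\ell_j$ is the angular average of t-channel neutrino exchange, and $1/2$ is the overlap of the two isospin pairings. The cutting rule gives $\delta a_{\cal F}=(i/8\pi)\sum_\beta Ta_{\cal B}$. This shifts $\sum|a_{\cal F}|^2$ by $-sk_jG_j(s)$. The reverse transition shifts $\sum|a_{\cal B}|^2$ by the opposite amount. Weighted with lepton number, the total is
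\begin{equation}
X_1=2s\,k_jG_j(s)~.
\label{X1}
\end{equation}

\par
The second is the decay of the real sneutrino. The same calculation, applied to Eq.(\ref{d}) at $s=M_1^2$, gives its mean lepton number
\begin{equation}
\epsilon_1=\sum_jk_jG_j(M_1^2)/h_{11}~.
\end{equation}
This is the result of Covi, Roulet and Vissani \cite{crv}. Multiplying by $\sum|a|^2$, we get
\begin{equation}
X_2=(M_1^2+s)\,k_jG_j(M_1^2)~.
\label{X2}
\end{equation}

\par
The third arises because $S$ also couples to $\tilde\nu^c_j\tilde\nu^c_j$. Consider a final state of two pairs $P,P'$ with squared masses $s,s'$. Near $s'=M_1^2$ its amplitude is $a_PD_1(s')d_{P'}+c_{PP'}$, where $c$ is the nonresonant amplitude through two virtual $\tilde\nu^c_j$. Define
\begin{equation}
Z_{PP'}=\frac1{4\pi}\sum_{\alpha\beta}\left\langle{\rm Im}(c^*_{PP'}\,a_P\,d_{P'})\right\rangle ,
\end{equation}
where the brackets average over the orientation of each pair in its rest frame. This quantity enters twice:
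\begin{itemize}
\item The part $i\pi\delta(s'-M_1^2)$ of $D_1(s')$ interferes with $c$. Integrated with $ds'/2\pi$, it changes the weight of the state $PP'$ by $-Z_{PP'}$.
\item The pair $P'$ produced by $c$ can fuse into a real $\tilde\nu^c_1$. This gives $\delta a_P=(i/8\pi)\sum_\beta\langle d^*_{P'}c_{PP'}\rangle$ and changes the weight of the state $\tilde\nu^c_1P$ by $+Z_{PP'}$.
\end{itemize}
The two cancel in the total width, as unitarity and CPT demand \cite{kw}. They do not cancel in the lepton number, because a real sneutrino releases none on average at tree level. The net contribution is $-L_{P'}Z_{PP'}$.

\par
For unlike pairs, $c^*ad\propto|h_{1j}|^2$ and $Z$ vanishes. For like pairs there is also a crossed graph, in which the two higgses or higgsinos are exchanged. Let $t_1,t_2$ be the squared masses of the crossed pairs. Let $u_1$ be that of the two (s)leptons and $u_2$ that of the two higgs(ino)s. Projecting on the isospin and spinor structure of the resonant term, we find
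$$
c_{\cal BB}=-2\kappa M_j^3\,y^*_{j\alpha}y^*_{j\beta}\left(E+\frac12E'\right),
$$
\begin{equation}
c_{\cal FF}=-2\kappa M_jM_1\sqrt s\,y_{j\alpha}y_{j\beta}\left(E+\frac{\chi}{2s}E'\right),
\end{equation}
with $E=D_j(s)D_j(M_1^2)$, $E'=D_j(t_1)D_j(t_2)$ and
\begin{equation}
\chi=\frac{u_1u_2-t_1t_2-sM_1^2}{2M_1^2}~.
\end{equation}
To obtain $\chi$, note that the three pairings of four Weyl spinors add up to zero by the Fierz identity. Their squared moduli are $sM_1^2$, $t_1t_2$ and $u_1u_2$, so the real part of the overlap of the first two is $M_1^2\chi$. The imaginary part is parity odd and averages to zero. Inserting Eqs.(\ref{d}) and (\ref{a}), we obtain for $X_3=Z_{\cal FF}-Z_{\cal BB}$
\begin{equation}
X_3=-k_j(M_1^2-s)\left[(M_j^2+s)E+\frac12R_j\right],
\label{X3}
\end{equation}
$$
R_j(s)=\left\langle\frac{M_j^2+\chi}{(M_j^2-t_1)(M_j^2-t_2)}\right\rangle .
$$

\par
The self-energy parts of $X_1$, $X_2$ and $X_3$ combine through the identity
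$$
\frac{2s}{M_j^2-s}+\frac{M_1^2+s}{M_j^2-M_1^2}
-\frac{(M_1^2-s)(M_j^2+s)}{(M_j^2-s)(M_j^2-M_1^2)}=\frac{4s}{M_j^2-s}~.
$$
The rate of lepton number production is therefore
\begin{equation}
\Gamma_L=\sum_{j=2,3}k_j\int d\omega\,\Phi_j(s)~,
\label{main}
\end{equation}
$$
\Phi_j=\frac{4s}{M_j^2-s}+s\,\ell_j(s)+\frac{M_1^2+s}{2}\,\ell_j(M_1^2)-\frac{M_1^2-s}{2}\,R_j(s)~.
$$
This is our main formula. The pole at $M_j=M_1$, which $\epsilon_1$ contains, has cancelled.

\par
For $M_j\gg m$, we have $\Phi_j\to6s/M_j^2$ and $G_j\to3/(2M_j^2)$, so that
\begin{equation}
\frac{\Gamma_L}{\Gamma_3}=\eta(r)\,\epsilon_1~,\quad \eta(r)=\frac{4J_1}{r^2J_0+J_1}~.
\label{eta}
\end{equation}
Counting the real sneutrinos alone would give $\eta=1$. Instead, $\eta=1.08$, $0.70$ and $0.29$ at $r=0.55$, $0.6$ and $0.7$, and $\eta\to0$ as $r\to1$. As $r\to1/2$, the integrals are dominated by $s\to M_1^2$ and $\eta\to2$. This recovers the two-body result and checks the normalization.

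\par
With all $\gamma_i$ of order one, $M_j/m$ is not large, and we need to control the corrections to Eq.(\ref{eta}). For every $M_j>m$,
\begin{equation}
-\frac{M_1^2(M_1^2+3m^2)}{8(M_j^2+M_1^2-m^2)}\leq M_j^2\Phi_j-6s\leq\frac{4s^2}{M_j^2-s}~.
\label{bounds}
\end{equation}
To prove this, set $M_j=1$, $\tau=t_1+t_2$ and $\sigma=m^2-M_1^2-s$. The four invariants $t_{1,2},u_{1,2}$ are nonnegative, add up to $\sigma$ and have equal averages. Hence $0\leq\tau\leq\sigma<1$ and $\langle\tau\rangle=\sigma/2$. As $M_1^2\chi$ is the real part of an overlap, $|\chi|\leq(st_1t_2)^{1/2}/M_1\leq\tau/2$. Also $1-\tau\leq(1-t_1)(1-t_2)\leq1-\tau/2$. The quantity averaged in $R_j$ thus lies between $1$ and $(1+\tau/2)/(1-\tau)$. The latter is convex in $\tau$, so its average is at most the mean of its values at $0$ and $\sigma$. This gives
\begin{equation}
1\leq R_j\leq1+\frac{3\sigma}{4(1-\sigma)}~.
\end{equation}
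We also have $1-z/2\leq\ell_j(z)\leq1$. The upper bound in Eq.(\ref{bounds}) follows at once. In the other direction,
$$
\Phi_j-6s\geq\frac72s^2-\frac{M_1^2(M_1^2+s)}{4}-\frac{3\sigma(M_1^2-s)}{8(1-\sigma)}~.
$$
Using $0\leq s\leq M_1^2$ and $\sigma\leq m^2-M_1^2$, we obtain the lower bound.

\par
The average over $S$ and $S^*$ deserves comment, since below threshold each of them releases a lepton number of order one already at tree level. Let $Q=1$ for $S,\theta^*$ and $Q=-1$ for $S^*,\theta$. With real $A$ and a real inflationary trajectory, the inflaton state is CP symmetric and $\langle Q\rangle=0$, as we have assumed.

\par
For other initial states the effect is bounded. Supersymmetry breaking induces $|\kappa\langle S\rangle|\approx m_{3/2}$ \cite{laz}, which mixes $S$ with $\theta$, while the soft bilinear term mixes $S$ with $\theta^*$ \cite{kty}. The first mixing anticommutes with $Q$. The second commutes with $Q$ and with the first. Thus $\langle Q\rangle$ oscillates about zero with frequency $m_{3/2}$. Its average with the weight $\Gamma e^{-\Gamma t}$ is at most $\Gamma/m_{3/2}$, and the extra lepton number per decay is at most $\Gamma_3/m_{3/2}$.

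\par
We must also include a decay mode omitted in Ref.\cite{laz}. Heavy charged multiplets with masses proportional to $M^p$ make the low energy gauge couplings depend on $\theta$. By the standard threshold argument \cite{let}, the normalized gauge kinetic functions are
\begin{equation}
f_a=1-\frac{\alpha_aB_a}{2\pi}\,\frac{\theta}{\sqrt2M}~,\quad B_a=\sum p\,b_a~.
\end{equation}
Here $b_a$ is the contribution of a heavy multiplet to the one-loop beta function coefficient. A function $f=1+f'\theta$ gives a width $|f'|^2m^3/128\pi$ per gauge boson. The scalar $S$ decays into gauginos at the same rate. Hence
\begin{equation}
\Gamma_g=C\,\Gamma_0~,\quad C=\frac{3\alpha_2^2B_2^2+\alpha_Y^2B_Y^2}{16}~.
\label{Gg}
\end{equation}
This mode is suppressed by $M$ rather than by $m_P$, unlike the supergravity decays of Ref.\cite{ety}. We use $\alpha_2\approx0.038$ and $\alpha_Y\approx0.018$ at the scale $m$.

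\par
For $G_{LR}$, the charged vector multiplets and the chiral multiplets they absorb give $B_Y=-6+2=-4$. With the fields of Ref.\cite{laz}, then, $C=\alpha_Y^2\approx3.2\times10^{-4}$. The heavy doublets of Eq.(\ref{partner}) add $2$ to both $B_2$ and $B_Y$, which gives $C=(3\alpha_2^2+\alpha_Y^2)/4\approx1.16\times10^{-3}$. Right handed neutrinos are neutral and do not affect $C$. So $\Gamma\geq\Gamma_g$ implies, for any $\gamma_i$ and $y$,
\begin{equation}
\kappa\leq9.8\times10^{-4}
\left[\frac{10^{-3}}{C}\,\frac{3\times10^{15}~{\rm GeV}}{M}\right]^{\frac13}
\left[\frac{T_r}{10^9~{\rm GeV}}\right]^{\frac23}\!.
\label{kmax}
\end{equation}
Barring later entropy production, one coupling of order $10^{-3}$ or less is unavoidable in the left-right model.

\par
The same mode affects the $G_{B-L}$ model of Ref.\cite{laz}, which uses $SU(2)_L$ triplets in place of the $\nu^c_i$. Its heavier triplet pair has $p=2$, $B_2=8$ and $B_Y=12$, so $C\approx0.02$ in the heavy mass approximation. The example given there has $\Gamma_0\approx1.5\times10^4$ GeV and thus $T_r\approx8\times10^9$ GeV, above the gravitino bound. This is why we use singlets in case ($a$), where $C=0$. The remaining loop-induced modes are of higher order. We estimate them at $\Gamma_0\alpha_{B-L}^2y_f^2/8\pi^2\sim10^{-6}\,\Gamma_0$ or less, with $y_f$ a charged fermion Yukawa coupling. This is a few per cent of $\Gamma_3$ in the example below. In both models we set $\Gamma=\Gamma_3+\Gamma_g$.

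\par
We now construct explicit solutions. Following Casas and Ibarra \cite{ci}, we write $y_{i\alpha}=\sum_k\sqrt{M_im_k}\,O_{ik}U^*_{\alpha k}/v$, with $v=174$ GeV and $O$ complex orthogonal. This reproduces any light masses $m_k$ and any mixing matrix $U$. We take $m_k=(0.003,\,0.0092,\,0.0502)$ eV, in agreement with oscillation data \cite{nufit}, and neglect their running. The rows of $O$ are chosen as $(0,\cos z,\sin z)$, $(0,-\sin z,\cos z)$ and $(1,0,0)$, with $z=\pi/4+iw$. Then $k_3=0$ and
$$
h_{11}=\frac{M_1(m_2+m_3)}{2v^2}\cosh2w~,
$$
\begin{equation}
\Gamma_L=-\rho\,\Gamma_0\,r^2J_1\,\frac{3M_1^2(m_3^2-m_2^2)}{4\pi v^4}\sinh2w~.
\label{GL}
\end{equation}
The factor $\rho=\int d\omega\,M_2^2\Phi_2/\int d\omega\,6s$ does not depend on $w$, and Eq.(\ref{bounds}) confines it to an interval.

\par
Table 1 gives one example for each group, with $A_s=2.1\times10^{-9}$ \cite{planck}. The values of $N_*$ correspond to the pivot $0.05~{\rm Mpc}^{-1}$ at the resulting $T_r$. The only quadrature needed is $K$, for which Simpson's rule suffices. For $G_{B-L}$, the values of $\Delta$ at equally spaced points are $0.0743$, $0.0496$, $0.0317$, and $\Delta'(x_*)=-6.59$. For $G_{LR}$, they are $0.486$, $0.348$, $0.269$, $0.209$, $0.160$, and $\Delta'(x_*)=-1.82$. Both spectral indices lie between the central values of Planck \cite{planck} and ACT \cite{act}.

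\begin{table*}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $G_{B-L}$ & $G_{LR}$\\
\hline
$x_*,\ \xi,\ N_*$ & $1.005,\ 1.312,\ 45$ & $1.1,\ 0.9,\ 48$\\
$K,\ n_s$ & $0.105,\ 0.969$ & $0.386,\ 0.971$\\
$\kappa$ & $1.78\times10^{-4}$ & $8.5\times10^{-4}$\\
$M$ (GeV) & $7.15\times10^{14}$ & $2.60\times10^{15}$\\
$m$ (GeV) & $1.80\times10^{11}$ & $3.13\times10^{12}$\\
$|2-A|m_{3/2}$ (GeV) & $33$ & $1.8\times10^4$\\
\hline
$r$ & $0.6$ & $0.7$\\
$\gamma_1,\ \gamma_2,\ \gamma_3$ & $0.26,\ 1,\ 1$ & $0.39,\ 1,\ 1$\\
$J_0,\ J_1$ & $0.820,\ 0.0629$ & $0.149,\ 0.00571$\\
$\Gamma_0$ (GeV) & $5.7$ & $2.3\times10^3$\\
$\Gamma_g/\Gamma_0$ & $0$ & $1.16\times10^{-3}$\\
$\Gamma_3/(\Gamma_0\cosh2w)$ & $1.36\times10^{-5}$ & $8.3\times10^{-5}$\\
$-\Gamma_L/(\rho\,\Gamma_0\sinh2w)$ & $1.67\times10^{-10}$ & $8.5\times10^{-9}$\\
bounds on $\rho$ & $[0.93,\ 1.02]$ & $[0.64,\ 1.02]$\\
\hline
$T_r$ at the observed BAU (GeV) & $5.3\times10^6$ & $8.4\times10^8$\\
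\hline
\end{tabular}
\caption{Two solutions in the range (\ref{window}).}
\end{table*}

\par
In the $G_{B-L}$ example, Eq.(\ref{cosmo}) gives
\begin{equation}
\frac{n_B}{s}\approx1.07\times10^{-10}\,\frac{\rho\sinh2w}{\sqrt{\cosh2w}}~.
\end{equation}
By continuity, the observed value $8.7\times10^{-11}$ \cite{planck} is attained for some $w$ between $0.41$ and $0.47$. There $T_r\approx5\times10^6$ GeV. For the same $m$ and $M$, the two-body bound in Eq.(16) of Ref.\cite{ss} is $1.1\times10^8$ GeV.

\par
This gain does not rely on the small soft term of the example. At fixed $r$, $w$ and $\rho$, both $T_r$ and $n_B/s$ depend on the inflationary parameters only through $\kappa^2M\approx2.3\times10^7$ GeV. The normalization in Eq.(7) of Ref.\cite{ss}, with a positive soft term of 1 TeV, gives this product at $M\approx6\times10^{15}$ GeV and $\kappa\approx6\times10^{-5}$. At that point $\gamma_{2,3}=1$ means $M_{2,3}/M_1\approx100$. The overall bound of $3\times10^7$ GeV is thus undercut by a factor of about six within its own inflationary setting.

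\par
In the $G_{LR}$ example, for small $w$,
\begin{equation}
\frac{n_B}{s}\approx6.5\times10^{-10}\,\rho\sinh2w~.
\end{equation}
The observed BAU is attained for some $w$ between $0.06$ and $0.11$, with $T_r\approx8\times10^8$ GeV. The smallest Majorana coupling is $0.39$. At the same $\kappa$ and $M$, Eq.(\ref{old}) with $\beta\approx1$ allows at most $4\times10^{-3}$. Moreover, $\Gamma_g$ makes up $93\%$ of the width. So $\kappa$ lies within $3\%$ of the bound (\ref{kmax}) for this $M$ and $T_r$, and that bound is essentially saturated.

\par
In both examples the Dirac masses $v\sqrt{h_{ii}}$ lie between about 1 and 13 GeV. The sneutrino decays promptly, and the small Majorana coupling has not been traded for a tiny Yukawa coupling. Since $M_1/T_r>10^3$, washout at reheating is negligible.

\par
Some limitations should be kept in mind. Our rates are of leading order. Like Refs.\cite{laz,ss}, we have not included nonperturbative particle production during the first oscillations. Nor have we included gravitino production in inflaton decay, which depends on the hidden sector \cite{kty,ety}. The spectral index rests on the usual partial cancellation between the two slopes \cite{ps,soft}. Finally, $G_{B-L}$ produces cosmic strings, whose gravitational wave signal must be dealt with separately. The breaking of $G_{LR}$ by doublets produces none.

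\par
In conclusion, leptogenesis after supersymmetric hybrid inflation does not require the inflaton to decay into two real neutrinos. Between the pair threshold and the single particle threshold, the width and the asymmetry are given by Eqs.(\ref{G3}) and (\ref{main}). In this range the gravitino and baryogenesis constraints can be met with all three Majorana couplings of order one. The $G_{B-L}$ model then works at $T_r\approx5\times10^6$ GeV without resonance or seesaw cancellations. In the $G_{LR}$ model, $\kappa$ remains small, but Eq.(\ref{kmax}) shows that no choice of neutrino couplings can make it appreciably larger.

\end{document}
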